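# A finite-dimensional proof of the splitting axioms for the gauged linear sigma model in a geometric phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tian and Xu defined correlation functions by virtual integration over the moduli space of the gauged Witten equation, and proved the splitting axioms for them. We give a short proof under the same hypotheses, which allow non-algebraic Kähler targets and nonabelian groups. A maximum principle eliminates the vortex equation. Truncating the gradient of the superpotential to finite rank then gives a single finite-dimensional chart. Splitting follows from the residue theorem and one transverse intersection.

## 1. Introduction

### 1.1 The theorem

Let $V$ be a Kähler manifold with commuting holomorphic actions of a connected reductive group $G=K^{\mathbb C}$ and of $\mathbb C^*$, the R-symmetry. Let $\mu:V\to\mathfrak k$ be a moment map for $K$. The metric and $\mu$ are $U(1)$-invariant. Let $W$ be a $G$-invariant holomorphic function of R-weight $r$. Write $L_x:\mathfrak k\to T_xV$ for the infinitesimal action, and put
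$$V^s=G\mu^{-1}(0),\quad Z^s=\operatorname{Crit}W\cap V^s,\quad Z=\overline{Z^s},\quad Y=V^s/G,\quad X=Z^s/G .$$
The hypotheses of [TX1] are the following.

- **(H1)** $W$ is Morse–Bott on $V^s$, and $K$ acts freely on $\mu^{-1}(0)$.
- **(H2)** There is a homomorphism $\iota:\mathbb C^*\to G$ with $\zeta\cdot x=\iota(\zeta)x$ for $x\in Z$. When $\zeta^r=1$, this holds for all $x\in V$.
- **(H3)** $\mu|_Z$ is proper, and $V$ is symplectically aspherical.
- **(H4)** For some central $\xi_W$, the function $\phi=\langle\mu,\xi_W\rangle$ is proper and bounded below on $Z$. There is a continuous function $c$ on the centre of $\mathfrak k$ such that, at points $x\in Z$ with $\phi(x)\ge c(\tau)$,
$$\nabla^2\phi(v,v)+\nabla^2\phi(Jv,Jv)\ge0\ \text{ for all }v,\qquad\langle\nabla\phi,JL_x(\mu(x)-\tau)\rangle\ge0 .$$

Thus $X$ is a compact Kähler manifold. We may assume that $V$ is connected and $X\neq\emptyset$.

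Let $M^r_{g,n}=\overline{\mathcal M}{}^r_{g,n}(V,G,W,\mu)$ be the space of stable solutions of the gauged Witten equation on $r$-spin curves. The equation does not depend on the spin structure (§2.3). Forgetting that structure gives a space $M_{g,n}=\bigsqcup_dM_{g,n}(d)$, where $d\in H_2^K(V;\mathbb Z)$. The forgetful map has degree $m_{g,n}=\deg(\overline{\mathcal M}{}^r_{g,n}\to\overline{\mathcal M}_{g,n})$. Write $\omega(d)$ for the equivariant symplectic area, and $\Lambda$ for the rational Novikov field in a variable $q$.

**Theorem** ([TX1, Theorem 1.1]). *For $2g+n\ge3$, the spaces $M^r_{g,n}(d)$ and $M_{g,n}(d)$ are compact and carry virtual classes. The first class pushes forward to $m_{g,n}$ times the second. The formula*
$$\langle\alpha_1,\dots,\alpha_n;\beta\rangle_{g,n}=\sum_d q^{\omega(d)}\int_{[M_{g,n}(d)]^{\rm vir}}\prod_i\mathrm{ev}_i^*\alpha_i\cup\mathrm{st}^*\beta$$
*defines multilinear maps $H^*(X;\Lambda)^{\otimes n}\otimes H^*(\overline{\mathcal M}_{g,n};\Lambda)\to\Lambda$. Let $\Delta=\sum_j\delta_j\otimes\delta^j$ be the class of the diagonal of $X$, and for a gluing map $\mathrm{gl}$ put $\gamma=\mathrm{gl}_*1$.*

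1. *For $\mathrm{gl}:\overline{\mathcal M}_{g-1,n+2}\to\overline{\mathcal M}_{g,n}$,*
$$\langle\alpha;\beta\cup\gamma\rangle_{g,n}=\langle\alpha\otimes\Delta;\mathrm{gl}^*\beta\rangle_{g-1,n+2}.$$
2. *For $\mathrm{gl}:\overline{\mathcal M}_{g_1,n_1+1}\times\overline{\mathcal M}_{g_2,n_2+1}\to\overline{\mathcal M}_{g,n}$, with markings divided as $I_1\sqcup I_2$ and $\mathrm{gl}^*\beta=\sum_l\beta_{1,l}\otimes\beta_{2,l}$,*
$$\langle\alpha;\beta\cup\gamma\rangle_{g,n}=\sum_{j,l}\pm\langle\alpha_{I_1}\otimes\delta_j;\beta_{1,l}\rangle_{g_1,n_1+1}\langle\alpha_{I_2}\otimes\delta^j;\beta_{2,l}\rangle_{g_2,n_2+1},$$
*where $\pm$ is the Koszul sign.*

The correlators are thus virtual integrals over $M^r_{g,n}$, divided by $m_{g,n}$. For $n\ge1$ this factor may be dropped, because $m_{g,n}=r^{2g-2+n}$ is multiplicative under cutting. If $n=0$ and $r\nmid 2g-2$, there are no $r$-spin curves. Integrating over the empty space would violate (1), already when $V$ is a point, so we use $M_{g,0}$ there too. As usual, $\mathrm{gl}_*1$ counts the boundary divisor twice when $\mathrm{gl}$ has degree two.

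### 1.2 Previous work and what is new

The only earlier proof that I know in this generality is [TX1] together with [TX2]. It analyses the asymptotics of the coupled equations and glues their solutions. It then assembles local charts into virtual orbifold atlases and uses topological transversality.

There are algebraic theories for linear $V$. They are due to Fan–Jarvis–Ruan [FJR2] and, with broad insertions, to Ciocan-Fontanine–Favero–Guéré–Kim–Shoemaker [CFGKS], Kiem–Li [KL] for affine Landau–Ginzburg models, and Favero–Kim [FK] in general. Cao–Zhao [CZ] prove a related gluing formula. For affine targets, Venugopalan [Ve] identified stable vortices with quasimaps. These results do not cover the theorem above, and we do not use them.

What is new here is the proof, which has three steps.

- Solutions form an *open* subset of a space of holomorphic sections (Proposition 5). This needs only a scalar barrier function. No Hitchin–Kobayashi existence theorem is required.
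- Replacing $\nabla W$ by a finite-rank truncation leaves the solutions unchanged, by the residue theorem (Lemma 8).
- The matching condition at a node is cohomologous, up to sign, to the diagonal of $X$ times two Lefschetz thimbles (Lemma 9).

The proof uses no weighted Sobolev spaces, no Fredholm or gluing theory for the coupled equations, no atlases and no multivalued perturbations. It constructs the virtual class anew. I do not compare this class with that of [TX2], and the theorem does not require such a comparison.

Several ideas are borrowed. Framed global charts come from [AMS, HS], and the treatment of nodes in §4.1 comes from [RRS]. Combining a section with the conjugate of a cosection goes back to Witten [Wi]; see also [CLL, KL]. Thimbles as insertions appear in [FJR1]. The maximum principle for $\phi$ is from [CGMS], the uniqueness argument is the usual convexity argument [Mu], and Step 1 of §6 follows [Be].

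## 2. Preliminaries

### 2.1 The semistable locus

We recall the basic facts on Kähler quotients [Sj, Mu]. The map $(\xi,y)\mapsto e^{i\xi}y$ is a diffeomorphism from $\mathfrak k\times\mu^{-1}(0)$ onto the open set $V^s$. The projection $\pi:V^s\to Y$ is a holomorphic principal $G$-bundle. The Kempf–Ness function
$$\rho(e^{i\xi}y)=\int_0^1\langle\mu(e^{it\xi}y),\xi\rangle\,dt$$
is $K$-invariant and satisfies $d\rho(JL_x\eta)=\langle\mu(x),\eta\rangle$. Hence $\omega_V-2i\partial\bar\partial\rho=\pi^*\omega_Y$.

By (H3) we can fix $\epsilon>0$ with $Z\cap\{|\mu|\le\epsilon\}\subset V^s$.

**Lemma 1.** *Let $u$ be a holomorphic map from a disc to $\operatorname{Crit}W$ that meets $V^s$. Then $u^{-1}(V^s)$ is dense and connected. In particular, $u$ takes values in $Z$.*

*Proof.* For $y\in Z\cap\mu^{-1}(0)$ and $|\xi|=1$, the function $\langle\mu(e^{it\xi}y),\xi\rangle$ increases with $t$. By compactness it is uniformly positive at $t=1$. So $\rho(e^{i\xi}y)\to\infty$ as $|\xi|\to\infty$. In particular, $\rho\to\infty$ along any sequence in $Z^s$ that converges to a point outside $V^s$.

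Write $u^*\omega_V=2i\partial\bar\partial\chi$. The function $\chi-\rho(u)$ is subharmonic on $u^{-1}(V^s)$, and by the previous paragraph its extension by $-\infty$ is subharmonic on the disc. The complement of $u^{-1}(V^s)$ is therefore closed and polar. Such a set has no interior and does not disconnect [Ra, §§3.5–3.6]. ∎

### 2.2 Curves and metrics

Our curves $C$ are marked nodal curves whose only unstable components are two-pointed spheres. Markings and nodes are called *special points*. Let $\Omega=\omega_C(\sum z_i)$.

In a family of curves, $\Omega^{-1}$ has a local generator $D$. It is $\partial_x$ at an ordinary point, $x\partial_x$ at a marking, and $x\partial_x-y\partial_y$ on a neck $xy=t$. Call a function on the total space *log-smooth* if all its derivatives $D^a\bar D^b$, $a,b\ge0$, are continuous, including at the special points. The derivatives of positive order then vanish at the special points. Continuous fibrewise holomorphic functions are log-smooth, by Cauchy's estimates.

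The definition of the moduli space includes a choice of cylindrical metrics [TX1, §2.3], that is, of Hermitian metrics on $\Omega$. We use only these properties of them.

- The metric on a component depends only on that pointed component. It is standard on two-pointed spheres and asymptotically standard at special points.
- The metrics are log-smooth in families.
- Their curvature decays exponentially, uniformly, along the ends and necks of the stabilized curve.

Such metrics are obtained by extending smoothly from the boundary of each universal curve, by induction on $3g-3+n$.

### 2.3 Removing the spin structure

The homomorphism $\iota$ is central, because $G$ acts freely on $Z^s$ and commutes with the R-symmetry. By (H2),
$$\zeta^r*x=\zeta\cdot\iota(\zeta)^{-1}x$$
defines a new $\mathbb C^*$-action. It fixes $Z$ pointwise, and $W$ has weight one for it.

Given a $G$-bundle $P$ on $C$, let $V_P$ be the bundle with fibre $V$ associated with $P$ and $\Omega$ through this action. It contains $P\times_GZ$, and $W$ becomes a fibrewise map $V_P\to\Omega$. The conclusions of Lemma 1 hold for holomorphic sections of $V_P$ over a connected Riemann surface, by covering the surface with discs.

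In [TX1] the fields are associated with a $K$-bundle and an $r$-th root of $\Omega$. Twist the $K$-bundle and its connection by $\iota$ of this root. The gauged Witten equation on a punctured component becomes
$$\bar\partial_Au+\nabla W(u)=0,\qquad \Phi:=*F_A+\mu(u)-\tau=0. \tag{2.1}$$
Here $\tau=\frac1r\iota(*F_\Omega)$ is central and uniformly bounded in $L^2\cap L^\infty$. The twist is reversible, and the root has disappeared from the equation.

Solutions are required to have finite energy and bounded image. A solution on a two-pointed sphere is a *soliton*. A *stable solution* consists of a solution on each component, such that the solitons have positive energy and the limits in $X$ agree at each node. These limits exist by §3.1. The isomorphism classes of stable solutions form $M_{g,n}$, and adding an $r$-spin structure gives $M^r_{g,n}$.

Convergence in [TX1, §5.4] means the following. The stabilized domains converge. The fields converge smoothly on compact subsets of each punctured component, up to gauge and translations of cylinders. No energy is lost.

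For closed domains we follow [TX1, Remark 4.6]: solutions are required to lie in $Z$, and the area is taken large. Precisely, we require
$$\epsilon^2\operatorname{Area}(C)>2\omega(d)+\|\tau\|_{L^2}^2. \tag{2.2}$$
To arrange this, multiply the metrics by a function $\ge1$ on $\overline{\mathcal M}_{g,0}$ that equals $1$ near the boundary. This does not increase the norms of $\tau$. Fix one such choice for each value of $\lceil\omega(d)\rceil$.

The Novikov exponent of [TX1] is $\omega(d)$ when the moment map of the R-symmetry agrees with $\iota^*\mu$ on $Z$. Another normalization changes the area by a multiple of $2g-2+n$. This is additive under cutting, so it does not affect the theorem.

### 2.4 Local facts about vortices

Let $u$ take values in $Z$ and satisfy $\bar\partial_Au=0$. We use three standard identities [CGMS, §2; Mu]:
$$\tfrac12|d_Au|^2\,\mathrm{vol}=u^*\omega_V-d\langle\mu(u),A\rangle+\langle\mu(u),F_A\rangle, \tag{2.3}$$
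$$\triangle\phi(u)=\nabla^2\phi(v,v)+\nabla^2\phi(Jv,Jv)-\langle\nabla\phi,JL_u{*F_A}\rangle, \tag{2.4}$$
$$\tfrac{d}{dt}\big|_{t=0}\Phi\big(e^{it\xi}(A,u)\big)=\mathcal L\xi:=d_A^*d_A\xi+L_u^*L_u\xi. \tag{2.5}$$
Here $\triangle=-d^*d$, and $v$ is $d_Au$ applied to a unit vector. The energy density of a solution is $e=\frac12|d_Au|^2+|\mu(u)|^2$.

We also use *local compactness* [CGMS, §3]. Suppose that the domain metrics and $\tau$ converge smoothly. Then holomorphic solutions with bounded energy and images in a fixed compact set subconverge in $C^\infty_{\rm loc}$, up to gauge.

To recall the reason: the curvatures are bounded, so Uhlenbeck's gauge applies. If the derivatives were unbounded, rescaling would give a nonconstant holomorphic sphere, contrary to (H3). Elliptic bootstrapping does the rest.

## 3. Solutions as holomorphic sections

### 3.1 Ends and necks

**Lemma 2.** *Every solution satisfies $\bar\partial_Au=0$ and $dW(u)=0$. If the component has a puncture, then $u$ meets $V^s$ and lies in $Z$.*

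*Proof.* By (2.1), the exterior derivative of the $(1,0)$-form $W(u)$ is a nonzero constant times $|\nabla W(u)|^2\mathrm{vol}$. Euler's identity and boundedness give $|W(u)|\le C|\nabla W(u)|\in L^2$. So the integrals of $W(u)$ over suitable circles going out the ends tend to zero. Stokes' theorem gives $\nabla W(u)=0$.

An end has infinite area, and $\mu(u)\in L^2$. Hence the image of $u$ accumulates at $\mu^{-1}(0)$ and meets $V^s$. Apply Lemma 1. ∎

On the punctured curve we may therefore regard a solution as a triple $(P,u,h)$. Here $P$ is a holomorphic $G$-bundle, $u$ is a holomorphic section, and $h$ is a *metric*, meaning a reduction of $P$ to $K$. The connection $A$ is the Chern connection of $h$. Wherever $u$ lies in $V^s$, there is a unique metric $h^{\rm can}$ with $\mu(u)=0$.

**Lemma 3.** *Consider solutions with bounded energy and images in a fixed compact subset of $Z$. Let their domains be a punctured disc, or necks $xy=t_k$ with $t_k\to0$. If $t_k=0$, assume that the limits in $X$ on the two branches agree. Suppose that the solutions converge away from the special point $0$, and that $e_k(p_k)\to0$ whenever $p_k\to0$.*

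*Then near $0$ there are holomorphic trivializations in which the $(u_k,h_k)$ and their limit form a log-smooth family.*

*Proof.* Suppose $e\le\hbar$ on a cylinder, where $\hbar>0$ is a small constant. Then $f=\pi u$ is a holomorphic map to $X$ with small derivative. It sends each $[s-1,s+1]\times S^1$ into a nearly Euclidean coordinate ball.

Put $I(s)=\int_{\{s\}\times S^1}|df|^2$. In the Euclidean metric, Laurent expansion gives $I(s)=\sum_{m\ne0}c_me^{2ms}$ with $c_m\ge0$. Since $2\cosh2>7$, in the actual metric we have
$$I(s-1)+I(s+1)\ge4I(s).$$
So $I$ at least doubles with each unit step in one of the two directions. It follows that $I\le C2^{-R}$ at distance $R$ from the boundary. The part of the cylinder at distance at least $R$ from the boundary therefore has image of diameter at most $C2^{-R/2}$.

After shrinking the necks, this applies for all large $k$. Thus the $f_k$ and their limit form a continuous family across $0$. Choose a holomorphic local section $\varsigma$ of $\pi$, and trivialize $P_k$ by requiring $u_k=\varsigma f_k$. The sections now form a log-smooth family.

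Let $p_k\to0$. By local compactness, on unit discs around $p_k$ the solutions subconverge to one of zero energy. In suitable unitary frames, the sections $g_k\varsigma f_k$ then converge smoothly to a constant in $\mu^{-1}(0)$. The metric $h_k$ is the coset $Kg_k$, so it converges smoothly on these discs to $h^{\rm can}(0)$. This is log-smoothness at $0$. ∎

For a single solution, finite energy and local compactness give $e\to0$ along each end. Lemma 3, applied to a constant sequence, extends $(P,u,h)$ over the punctures. At a node there is a unique identification of the two fibres of $P$ that matches the values of $u$.

So a stable solution is a tuple $(C,P,u,h)$ on the *compact* curve, with $h$ log-smooth. It has a class $d\in H_2^K(V;\mathbb Z)$. Integrating (2.3) gives
$$\mathcal E:=\int e=\omega(d)+\int\langle\mu(u),\tau\rangle,\qquad\text{hence}\qquad 0\le\mathcal E\le2\omega(d)+\|\tau\|_{L^2}^2. \tag{3.1}$$
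There are no boundary terms at special points, because the derivatives of a log-smooth function vanish there. The same computation shows that every log-smooth solution has finite energy.

We note two consequences.

- If a soliton has $e\le\hbar$ everywhere, then $f$ is constant, so $d=0$ and $\mathcal E=0$.
- By (2.2), solutions on closed domains also have a point where $|\mu|\le\epsilon$. So every component of a stable solution meets $V^s$. By Lemma 1, the solution lies over a single component of $X$.

### 3.2 Compactness

Say that stable solutions *converge in family* if they and their limit are the fibres of a family over $\mathbb N\cup\{\infty\}$ of the following kind. The curves are pulled back from a holomorphic nodal family. The transition functions of $P$ and the section $u$ are continuous and fibrewise holomorphic. The metric $h$ is log-smooth. The class $d$ is then eventually constant.

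**Proposition 4.** *Every sequence in $M_{g,n}$ with $\omega(d)$ bounded above has a subsequence that converges in family. Convergence in family is equivalent to the convergence of §2.3.*

*Proof.* By (2.4) and (H4), $\phi(u)$ is subharmonic wherever it exceeds $\sup c(\tau)$. It tends to zero at punctures, and it is at most $\epsilon|\xi_W|$ somewhere on each component. The strong maximum principle gives
$$\phi(u)\le\max(\sup c(\tau),\epsilon|\xi_W|).$$
So all images lie in one compact set. The energies are bounded by (3.1).

Pass to a subsequence along which the stabilized curves converge. Local compactness bounds the derivatives of $e_k$ uniformly. Hence $\{e_k\ge\hbar\}$ is covered by a bounded number of unit discs centred in that set. Pass to a further subsequence so that any two centres either stay at bounded distance or diverge. This groups the centres into clusters, and every soliton of $C_k$ contains a cluster.

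Local compactness gives a limit on each component of the limiting stable curve. It also gives a soliton of positive energy for each cluster that leaves every compact subset of these components. Insert the solitons, in order, at the corresponding special points. We obtain a curve $C$ of which the $C_k$ are small deformations.

On small necks around the special points of $C$ we have $e_k<\hbar$. A limit centred at points tending to a special point is then a soliton with $e\le\hbar$, so it has zero energy. Lemma 3 now gives the matching conditions and convergence in family near the special points. Elsewhere the connections converge smoothly, so they admit smoothly converging local holomorphic frames. This proves the first statement.

If a sequence converges with no loss of energy, the hypothesis of Lemma 3 holds by local compactness, so the sequence converges in family. Conversely, convergence in family gives smooth convergence on compact sets. It loses no energy, by (3.1) and the uniform decay of $\tau$. ∎

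In particular, only finitely many classes $d$ with $\omega(d)$ below a given bound occur. The sums in the theorem will therefore lie in $\Lambda$.

### 3.3 Forgetting the metric

**Proposition 5.** *Let $(C,P,u,h)$ be a stable solution.*

*(a) The metric $h$ is determined by $(C,P,u)$.*

*(b) Let $(C_k,P_k,u_k)$ converge in family to $(C,P,u)$, where the $u_k$ are holomorphic sections of $V_{P_k}$ with $dW(u_k)=0$. Then for large $k$ there are metrics $h_k$ making them stable solutions, and these solutions converge to $(C,P,u,h)$.*

*Proof.* (a) Suppose that $(A_t,u_t)=e^{it\xi}(A,u)$ is a solution for $t=0$ and $t=1$. Pair (2.5) with $\xi$ and integrate in $t$. This gives
$$\tfrac12\triangle|\xi|^2=\int_0^1\big(|d_{A_t}\xi|^2+|L_{u_t}\xi|^2\big)\,dt .$$
Both metrics equal $h^{\rm can}$ at special points, so $\xi$ vanishes there. By the maximum principle $|\xi|$ is constant, and so $L_u\xi=0$. Since $L_u$ is injective somewhere, $\xi=0$.

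(b) For large $k$, the section $u_k$ lies in $V^s$ near the special points and somewhere on each component. By Lemma 1 it lies in $Z$.

*An approximate solution.* Extend $h$ to a log-smooth family $h_k'$ that equals $h_k^{\rm can}$ at the special points of $C_k$. To do this near a node, identify metrics with maps to $K\backslash G\cong\mathfrak k$. Put $\eta=h-h^{\rm can}$ on $C$, and take
$$h_k'=h_k^{\rm can}+\eta(x,0)+\eta(0,y).$$
Use the same formula with a single $\eta$ term at markings, and patch by a partition of unity.

The family $\Phi(h_k')$ is log-smooth and vanishes on the compact limit fibre. So it tends to zero uniformly, with all derivatives in the cylindrical metric. It also vanishes at the special points of $C_k$.

*A barrier.* Let $\ell\ge0$ be the least eigenvalue of $L_u^*L_u$. On $C$ it is positive near the special points and somewhere on each component. So we can solve $-\triangle\psi=1$ on a neighbourhood of $\{\ell=0\}$, by a Dirichlet problem. Cut off the solution outside a smaller neighbourhood, and add a large constant. We get a function $\psi\ge1$, constant near the special points, with
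$$(-\triangle+\ell)\psi\ge1 .$$
Transport $\psi$ to $C_k$. For large $k$ the inequality persists with $\frac12$ in place of $1$.

*A uniform inverse.* Let $C_0^{j,\alpha}$ denote the sections whose Hölder norms on unit discs are bounded and tend to zero along the ends. Kato's inequality gives $(-\triangle+\ell)|\xi|\le|\mathcal L\xi|$ where $\xi\neq0$. Evaluating at a maximum of $|\xi|/\psi$ gives
$$|\xi|\le2\psi\,\|\mathcal L\xi\|_{L^\infty}\qquad\text{for }\xi\in C_0^{2,\alpha}.$$
By Schauder estimates, $\mathcal L:C_0^{2,\alpha}\to C_0^{0,\alpha}$ is bounded below, uniformly in $k$.

It is also onto. Indeed, the barrier inequality makes $\mathcal L$ coercive on $W^{1,2}$. So compactly supported data have $L^2$ solutions, and these lie in $C_0^{2,\alpha}$ by local estimates. Such data are dense.

*Conclusion.* The map $\xi\mapsto\Phi(e^{i\xi}h_k')$ between these spaces has uniformly bounded second derivative near $0$, because all coefficients are uniformly bounded on unit discs. The inverse function theorem gives zeros $\xi_k\to0$. By elliptic regularity, all derivatives of $\xi_k$ tend to zero, both along the ends and uniformly as $k\to\infty$. So the corrected metrics form a log-smooth family with limit $h$.

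Finally, each two-pointed sphere of $C_k$ degenerates to a chain of solitons of $C$, so it has positive energy. ∎

## 4. A single finite-dimensional chart

Fix $M=M_{g,n}(d)$. Let $\Theta$ denote the vertical tangent bundle of $V_P$.

### 4.1 Holomorphic sections near nodes

Cut a curve along circles into necks around its nodes and a compact surface $\Sigma$ with boundary. In a small family of curves, $\Sigma$ is a fixed surface with varying complex structure.

A holomorphic function on the neck $\{xy=t,\ |x|,|y|\le1\}$ is uniquely of the form
$$c+f_1(x)+f_2(y),$$
with $f_1,f_2$ holomorphic on the disc and vanishing at $0$. This is true also for $t=0$. The boundary values are $c+f_1(x)+f_2(t/x)$ and $c+f_1(t/y)+f_2(y)$. They depend holomorphically on $(t,c,f_1,f_2)$ for $|t|<1$.

Let $u$ be a holomorphic section, and take the necks so small that $u$ maps each into a coordinate chart. The nearby holomorphic sections, on all nearby curves, are then the zeros of the map
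$$(u|_\Sigma,c,f_1,f_2)\longmapsto(\bar\partial u|_\Sigma,\ \text{jump across }\partial\Sigma). \tag{4.1}$$
Use Sobolev class $W^{3,2}$ on $\Sigma$ and $W^{5/2,2}$ on the circles. Then (4.1) is a smooth map between *fixed* Hilbert manifolds, with the curve and the bundle as parameters. By Mayer–Vietoris, its linearization has kernel $H^0(C,u^*\Theta)$ and cokernel $H^1(C,u^*\Theta)$. So the ordinary implicit function theorem applies across nodal curves.

The linear case gives the following. If vector bundles $\mathcal F_k$ converge in family to $\mathcal F$, and $H^1(\mathcal F)=0$, then every section of $\mathcal F$ is a uniform limit of sections of $\mathcal F_k$.

### 4.2 Framings

**Lemma 6.** *There are a faithful representation $\varrho$ of $G$ and an integer $a$ with the following property. For every point of $M$, the bundle $\mathcal F=P(\varrho)\otimes\Omega^a$ has $H^1(\mathcal F)=0$, and its sections generate it and embed $C$ in a Grassmannian.*

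*Proof.* Let $V_K$ be the Borel construction. The sequence $\pi_2(V)\to\pi_2(V_K)\to\pi_1(K)$ is exact. So by asphericity, the energy of a soliton is a real linear function of the class of its bundle in $\pi_1(K)$.

By Proposition 4, only finitely many such classes occur in $M$. Rational approximation gives a character $\theta$ of $G$ such that $P(\theta)$ has positive degree on all these solitons. Then $\mathcal A=P(\theta)\otimes\Omega^{a_0}$ is ample throughout $M$ for large $a_0$.

Take a faithful representation $\varrho_0$ and put $\mathcal F=(P(\varrho_0)\oplus\mathcal O)\otimes\mathcal A^m$. By Serre vanishing, openness and compactness, every sufficiently divisible $m$ works. ∎

Let $\mathfrak B$ be the stack of pairs $(C,P)$. It is smooth over the smooth stack $\mathfrak M_{g,n}$ of prestable curves [CKM, §2.1].

Let $B$ parametrize pairs $(C,P)$ with the properties in Lemma 6 and with the given degree of $\mathcal F$, together with a basis of $H^0(\mathcal F)$. A point of $B$ is an embedded pointed curve in a Grassmannian, with a reduction of $\mathcal F\otimes\Omega^{-a}$ to $G$. Reductions are sections of a bundle with affine fibre $GL(\varrho)/G$. So Hilbert schemes show that $B$ is a quasi-projective variety, and its topology is that of uniform convergence of these data. It is smooth, being a frame bundle over an open substack of $\mathfrak B$.

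More generally, take finitely many vector bundles on an open substack of $\mathfrak B$ containing the image of $M$. If their joint frame bundle is a variety, call it a *base*. Let $\mathbf G$ be its structure group, a product of general linear groups, and let $\mathbf U\subset\mathbf G$ be the unitary subgroup. The fibre product of two bases over $\mathfrak B$ is again a base.

For a base $B$, let $\widetilde M$ be the space of pairs $(b,u)$, with $b\in B$, that come from points of $M$. Give it the topology of uniform convergence. By Proposition 5, *$\widetilde M$ is open among all holomorphic pairs $(b,u)$ with $dW(u)=0$*, and $h$ depends continuously on $(b,u)$.

**Lemma 7.** *The vector bundles defining a base have continuous $\mathbf G$-invariant Hermitian metrics over $\widetilde M$. Let $\mathsf H$ be the Gram matrix of the frame, and put $M_0=\mathsf H^{-1}(1)$. Then $M_0$ is compact, $\mathbf U$ acts on it with finite stabilizers, and $M_0/\mathbf U$ is homeomorphic to $M$.*

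*Proof.* Consider first the base given by Lemma 6. The sup norm with respect to $h$ is a continuous invariant family of norms on $H^0(\mathcal F)$. Averaging over its unit ball gives an inner product on the dual space, and hence on $H^0(\mathcal F)$.

The map $M_0/\mathbf U\to M$ is bijective and continuous by Proposition 5. By §4.1 and Gram–Schmidt, convergent sequences in $M$ lift to convergent sequences in $M_0$. So the map is a homeomorphism. The metrizable space $M_0$ is compact by Proposition 4.

The stabilizer in $\mathbf G$ of a point of $M_0$ is a closed complex subgroup contained in $\mathbf U$. It is therefore finite.

For any other base, pull its vector bundles back to this $M_0$ and choose $\mathbf U$-invariant metrics. The remaining statements follow by passing to unitary frames. ∎

### 4.3 The truncated equation

Choose a finite-dimensional unitary representation $E$ of $\mathbf U$ and an equivariant complex linear map $v\mapsto\lambda_v$ on $E$. Each $\lambda_v$ is a smooth $\Theta$-valued $(0,1)$-form along the curves, defined on the universal bundle $V_P$ over $B$ and vanishing near the special points. We require that
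$$E\longrightarrow H^1\big(C,u^*\Theta(-\textstyle\sum z_i)\big)\quad\text{is onto at every point of }M_0. \tag{4.2}$$

Such a choice exists. By Serre duality, finitely many bump forms achieve (4.2) at one point. The condition is open by §4.1, and $M_0$ is compact. By the Peter–Weyl theorem, the forms can be approximated by forms lying in a finite-dimensional representation.

Let $T$ be a small invariant neighbourhood of $M_0$ in
$$\{(b,u,v):\ \bar\partial u+\lambda_v(u)=0\}.$$
By §4.1 and (4.2), $T$ is a manifold and $T\to B$ is a submersion. The local charts are smoothly compatible, since each is embedded by $(b,v)$ and the values of $u$ at finitely many ordinary points. For the same reason $\mathbf U$ acts smoothly.

Along $v=0$, the tangent spaces to the fibres of $T\to B$ are kernels of complex linear operators. This orients $T$ near $M_0$. After shrinking, $T/\mathbf U$ is an orientable orbifold.

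The residue trivializes $\Omega$ at the markings. So the values $u(z_i)$ define invariant maps $\mathrm{ev}_i:T\to Y$. By (4.2), they jointly form a submersion to $Y^n$ on each fibre of $T\to B$.

Define $\sigma:T\to E^*$ and $\sigma^\dagger:T\to E$ by
$$\sigma(v')=\frac1{2\pi i}\int_CdW(u)\big(\lambda_{v'}(u)\big),\qquad \operatorname{Re}\sigma(v')=\operatorname{Re}\langle\sigma^\dagger,v'\rangle .$$
Put
$$\mathfrak s=v-\sigma^\dagger .$$
Up to a positive constant, $\sigma^\dagger$ is $\lambda^*\nabla W(u)$, where $\lambda^*$ is the $L^2$ adjoint. Thus $\mathfrak s=0$ is the equation
$$\bar\partial u+\lambda\lambda^*\nabla W(u)=0,$$
which is the Witten equation with its gradient term truncated to finite rank.

**Lemma 8.** *Put $w=\operatorname{Re}W$, a function on $Y$. For $T$ small enough,*
$$\{\mathfrak s=0\}\cap\Big\{\sum_iw(\mathrm{ev}_i)\le0\Big\}=\{v=0,\ \sigma=0\}=\widetilde M\cap T .$$

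*Proof.* The section $W(u)$ of $\Omega$ is holomorphic near the special points, and $\bar\partial(W(u))=-dW(u)(\lambda_v(u))$. Its residues at the two branches of a node cancel. Stokes' theorem gives
$$\sigma(v)=\sum_iW(\mathrm{ev}_i).$$
Where $\mathfrak s=0$, the real part of this identity reads $|v|^2=\sum w(\mathrm{ev}_i)$. So the first set is contained in the second.

If $v=0$, then $dW(u)$ is a holomorphic section of $u^*\Theta^*\otimes\Omega$. The space of these sections is Serre dual to the target of (4.2). Hence $\sigma=0$ forces $dW(u)=0$. Since $\widetilde M$ is open among such pairs, the second set is contained in the third.

The third set is contained in the first, because $W$ and $dW$ vanish on $Z$. ∎

In particular, $\widetilde M\cap T$ is closed in $T$. By Tietze's theorem and averaging, extend $\mathsf H$ to a continuous equivariant map from $T$ to the space $\mathrm{Herm}=i\operatorname{Lie}\mathbf U$.

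## 5. The virtual class

### 5.1 Thimbles

Let $N$ be the normal bundle of $X$ in $Y$, of complex rank $k$. It splits as $N^+\oplus N^-$, the positive and negative spaces of the Hessian of $w$. Each has real rank $k$. By the Morse–Bott lemma there is a tubular neighbourhood $p:U\to X$, a fibre product of disc bundles in $N^\pm$, on which
$$w(a,b)=|a|^2-|b|^2 .$$

The action $*$ decomposes $N$ into weight spaces $N_j$. The Hessian of $W$ pairs $N_j$ perfectly with $N_{1-j}$. So $\bigoplus_{j\ge1}N_j$ is an isotropic complex subbundle of rank $k/2$. It projects isomorphically onto $N^+$, and this orients $N^+$.

Let $\vartheta$ be the pullback to $U$ of the Thom class of $N^+$. It has even degree. It is supported on the thimble $\{a=0\}$, which lies in $\{w\le0\}$.

Let $\nu:Y\to Y$ be the action of $-1$ through $*$. It fixes $X$, and $W\circ\nu=-W$. So $w\oplus w$ vanishes on the graph $\Gamma\subset Y\times Y$ of $\nu$.

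**Lemma 9.** *There is a locally constant function $\kappa:X\to\{\pm1\}$ such that*
$$[\Gamma]=(p\times p)^*(\kappa\Delta)\cup(\vartheta\times\vartheta)\qquad\text{in }H^*\big(U\times U,\{w\oplus w>0\}\big).$$

*Proof.* Put $S=\{b=0\}\times\{b=0\}$. Scaling the $b$-coordinates to zero retracts the pair onto $(S,\,S\smallsetminus X\times X)$. By the Thom isomorphism, it suffices to show that $\Gamma$ meets $S$ transversally, exactly in the diagonal of $X$. The sign $\kappa$ then records the orientation of this intersection.

On $S$, the function $w\oplus w$ is positive off $X\times X$, with positive definite normal Hessian. On $\Gamma$ it vanishes. Hence $\Gamma\cap S$ is the diagonal of $X$, and the tangent spaces of $\Gamma$ and $S$ meet in the tangent space of the diagonal. Finally, in real dimensions,
$$\dim\Gamma+\dim S-2\dim Y=(2\dim X+2k)-(\dim X+2k)=\dim X .$$
So the intersection is transverse. ∎

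Each solution lies over one component of $X$ (§3.1). So $\kappa$ is also a locally constant function on $M$, and on $T$ after shrinking.

### 5.2 Definition

Shrink $T$ so that all the $\mathrm{ev}_i$ take values in $U$. Requiring them to lie on the thimble cuts out a suborbifold of $T/\mathbf U$. By Lemmas 7 and 8, *$M$ is exactly the zero set of $(\mathfrak s,\mathsf H-1)$ on this suborbifold.* This is a global Kuranishi chart for $M$, and we take its Euler class.

Explicitly, let $\mathrm{eu}$ be the pullback, by $(\mathfrak s,\mathsf H-1)$, of the Thom class of the bundle with fibre $E\oplus\mathrm{Herm}$. Choose orientations so that $\operatorname{Lie}\mathbf U\oplus\mathrm{Herm}=\operatorname{Lie}\mathbf G$ has its complex orientation. A rational Čech cohomology class $\alpha$ on $M$ extends to a neighbourhood in $T/\mathbf U$. Define
$$\int_{[M]^{\rm vir}}\alpha=\int_{T/\mathbf U}\kappa^{g-1}\,\alpha\cup\prod_i\mathrm{ev}_i^*\vartheta\cup\mathrm{eu}. \tag{5.1}$$
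The integrand is supported on the compact set $M$.

The action $*$ has weight $k/2$ on $\det N$. Riemann–Roch therefore gives this class the expected real dimension
$$2\big((1-g)(\dim_{\mathbb C}X-3)+n+\langle c_1^K(TV),d\rangle\big).$$

**Lemma 10.** *The class (5.1) does not depend on $B$, $\mathsf H$, $E$ or $\lambda$.*

*Proof.* Two extensions of $\mathsf H$ to $T$ are joined by a linear homotopy, along which the support stays equal to $M$.

Given $(E_1,\lambda_1)$ and $(E_2,\lambda_2)$, use $E_1\oplus E_2$ with $\lambda_1+t\lambda_2$, for $0\le t\le1$. Condition (4.2) holds for every $t$, so we obtain a cobordism of charts with support $M\times[0,1]$. At $t=0$ the chart is $T_1\times E_2$ with section $(\mathfrak s_1,v_2)$, which gives the same integral as $T_1$. By symmetry, $\lambda_1$ and $\lambda_2$ both give the same integral as $\lambda_1+\lambda_2$.

Given $(B_1,\mathsf H_1)$ and $(B_2,\mathsf H_2)$, use $B_1\times_{\mathfrak B}B_2$ with $(\mathsf H_1,\mathsf H_2)$. If $\lambda$ is pulled back from $B_1$, the new manifold is a $\mathbf G_2$-frame bundle over $T_1$. Extend $\mathsf H_2$ as the Gram matrix of a Hermitian metric over $T_1$. Then $\mathsf H_2=1$ is a transverse equation, and its solution set modulo $\mathbf U_2$ is $T_1$. So the fibre product gives the same integral as $B_1$, and likewise the same as $B_2$. ∎

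It remains to restore the spin structure. The stack of prestable $r$-spin curves is smooth. It is proper and quasi-finite over $\mathfrak M_{g,n}$, and locally it extracts roots of the smoothing parameters [AJ]. Its pullback to $T/\mathbf U$ is therefore an oriented orbifold, proper of degree $m_{g,n}$ over $T/\mathbf U$, and the preimage of $M$ is $M^r_{g,n}(d)$. Formula (5.1) on this orbifold defines $[M^r_{g,n}(d)]^{\rm vir}$. By the projection formula, this class pushes forward to $m_{g,n}[M]^{\rm vir}$.

## 6. Proof of the splitting axioms

We treat both gluing maps together. Put
$$M'=M_{g-1,n+2}(d)\qquad\text{or}\qquad M'=\bigsqcup_{d_1+d_2=d}M_{g_1,n_1+1}(d_1)\times M_{g_2,n_2+1}(d_2).$$
The union is finite by (3.1) and Proposition 4. In the second case we use product charts, which give the products of the virtual classes. Lemma 8 holds for a product chart with the sum taken over all markings, by the same proof.

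Call the two extra markings $z_\pm$, and let $M_\partial=\{\mathrm{ev}_+=\mathrm{ev}_-\}\subset M'$. Equivalently, $M_\partial$ consists of points of $M$ together with a node of the given type and an ordering of its branches.

Sections 4 and 5 apply verbatim to $M_\partial$, with $\mathfrak B$ replaced by the smooth stack of pairs $(C,P)$ with such a node. We keep the factor $\kappa^{g-1}$. By Lemma 10, we may compute $[M_\partial]^{\rm vir}$ in any chart, and we compute it in two.

Put $\alpha=\prod_{i\le n}(p\circ\mathrm{ev}_i)^*\alpha_i\cup\mathrm{st}^*\beta$. On $M'$ and $M_\partial$, read $\mathrm{gl}^*\beta$ for $\beta$.

**Step 1: restrict a chart of $M$.** Let $j:B_\partial\to B$ parametrize the choices of such a node. It is a finite immersion, and $B_\partial$ is a base for $M_\partial$. We claim that $j_*1=\mathrm{st}^*\gamma$.

Locally, $\gamma$ is the sum of the divisors $\{t_y=0\}$. Here $y$ runs over the nodes of the given type on the stabilized curve, with ordered branches, and $t_y$ is the smoothing parameter. The preimage of $y$ in $C$ is a node or a chain of two-pointed spheres. Its nodes $y_1,\dots,y_l$ all have the given type, and every node of that type arises in this way.

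The function $\mathrm{st}^*t_y$ is a unit times $t_{y_1}\cdots t_{y_l}$. So the claim holds as an equality of invariant divisors on $B$.

Since $T\to B$ is a submersion, $T\times_BB_\partial$ is a chart for $M_\partial$, and the projection formula gives
$$\int_{[M]^{\rm vir}}\alpha\cup\mathrm{st}^*\gamma=\int_{[M_\partial]^{\rm vir}}\alpha . \tag{6.1}$$

**Step 2: glue a chart of $M'$.** Let $T'\to B'$ be a chart for $M'$. The bundle $\operatorname{Isom}(P_{z_+},P_{z_-})\to B'$ is a base for $M_\partial$. We use the same $E$, $\lambda$ and $\mathsf H$. Condition (4.2) for the glued curve follows from (4.2) for the cut curve, on which $z_\pm$ are markings.

The two residue trivializations of $\Omega$ at the node differ by $-1$, and $G$ acts freely on $V^s$. So a section descends to the glued curve exactly when $(\mathrm{ev}_+,\mathrm{ev}_-)\in\Gamma$, and it then determines the identification of the fibres of $P$. The chart for $M_\partial$ is therefore
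$$(\mathrm{ev}_+,\mathrm{ev}_-)^{-1}(\Gamma)\subset T',$$
with the restricted section $\mathfrak s$. This preimage is transverse by (4.2). The orientations agree, because the linearized conditions are complex linear along $v=0$. Hence
$$\int_{[M_\partial]^{\rm vir}}\alpha=\int_{T'/\mathbf U}\kappa^{g-1}\,\alpha\cup(\mathrm{ev}_+,\mathrm{ev}_-)^*[\Gamma]\cup\prod_{i\le n}\mathrm{ev}_i^*\vartheta\cup\mathrm{eu}.$$

By Lemma 8, the support of $\prod_{i\le n}\mathrm{ev}_i^*\vartheta\cup\mathrm{eu}$ meets the closed set $\{w(\mathrm{ev}_+)+w(\mathrm{ev}_-)\le0\}$ only in the compact set $M'$. So the integral depends only on the image of $[\Gamma]$ in $H^*(U\times U,\{w\oplus w>0\})$, and we may substitute Lemma 9.

The substitution supplies the two missing factors $\mathrm{ev}_\pm^*\vartheta$ and changes the sign to $\kappa^{g-2}$. In both cases this is the sign that (5.1) prescribes for $M'$, since
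$$g-2=(g-1)-1\qquad\text{or}\qquad g-2=(g_1-1)+(g_2-1).$$
Therefore
$$\int_{[M_\partial]^{\rm vir}}\alpha=\int_{[M']^{\rm vir}}\alpha\cup(\mathrm{ev}_+,\mathrm{ev}_-)^*\Delta . \tag{6.2}$$

Combine (6.1) and (6.2), multiply by $q^{\omega(d)}$, and sum over $d$. In the non-separating case this is assertion (1). In the separating case, the Künneth formula and $\omega(d)=\omega(d_1)+\omega(d_2)$ give assertion (2). Extending $\Lambda$-linearly completes the proof of the theorem. ∎
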